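\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wl}{\tilde{W}^\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Exactness of singular BGG complexes]
{A short proof of the exactness criterion\\ for singular BGG complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Mazorchuk and Mr{\dj}en on the existence of BGG complexes in singular blocks of category $\cO$ and on their exactness in terms of Kazhdan-Lusztig-Vogan polynomials. The singular complex is a subcomplex of the translated regular one, and a rank count shows that the quotient is exact. The exactness criterion follows by counting one composition factor in one kernel.

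As a complement, we show that the same criterion decides whether a simple module has any resolution by direct sums of Verma modules.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Bernstein, Gelfand and Gelfand \cite{BGG} resolved each simple finite dimensional module over a semi-simple complex Lie algebra by direct sums of Verma modules. Their complex can be written down for every simple module in a regular block of category $\cO$, and it is exact precisely when the relevant Kazhdan-Lusztig polynomials are trivial, see \cite{GJ,EH,BH}. Singular blocks were treated by Mazorchuk and Mr{\dj}en \cite{MM}. They attach to a simple module a complex indexed by the support of a M\"obius function, and show that it is exact whenever the corresponding regular complex is \cite[Theorem~16]{MM}. They then prove that it is exact if and only if the singular Kazhdan-Lusztig-Vogan (KLV) polynomials equal the absolute values of that M\"obius function \cite[Theorem~20]{MM}.

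The proof in \cite{MM} has three stages. First, the intersection of an upper Bruhat interval with a parabolic coset is shown to have a least element (see also \cite{Ma,OR}), and this is used to split it into pairs. Next, the regular complex is translated to the wall and the pairs are cancelled one by one. Each cancellation may alter the differential, so three configurations have to be excluded. Finally, the substantial implication of the criterion is quoted from Enright and Hunziker \cite[Theorem~2.8]{EH}.

The purpose of this note is to prove both theorems without least elements, without cancellations and without \cite{EH}. The summands that should survive translation already form a subcomplex, and the quotient is filtered by cosets. A short induction moves each coset to one that is stable under a simple reflection, where exactness is a matter of counting ranks. For the criterion, we show that, at the first place where exactness fails, a simple module of multiplicity one in the kernel would occur both in the image and in the homology. Only textbook properties of $\cO$ and of the Bruhat order are needed, and we state them below. No result of \cite{MM} is assumed.

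Several ingredients have a history. The subcomplex is noted in the proof of \cite[Theorem~35]{MM}, where it is obtained as a consequence of the construction. The pairing $z\leftrightarrow sz$ goes back to Verma \cite{Ve} and is used in \cite[Lemma~6]{MM}. Our induction is a truncated form of the one in \cite[Lemma~3]{MM}, for which Hultman is credited there. Counting composition factors of kernels is in the spirit of \cite[Section~10]{BGG}. The closest later work known to us is that of Dhillon \cite{Dh}, who uses recollement of derived categories to characterize the objects of a highest weight category that admit a BGG resolution, by vanishing of extensions to costandard objects. His criterion does not involve the M\"obius function, and we do not rely on it.

Section~\ref{s2} fixes notation and lists the facts about $\cO$ that we use. Section~\ref{s3} contains the combinatorics. The two theorems of \cite{MM} are proved in Sections~\ref{s4} and~\ref{s5}, as Theorems~\ref{thm:complex} and~\ref{thm:exact}. Section~\ref{s6} is a complement on arbitrary resolutions by Verma modules, on which the earlier sections do not depend.

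\section{Setup}\label{s2}

Let $\mathfrak{g}=\mathfrak{n}^-\oplus\mathfrak{h}\oplus\mathfrak{n}^+$ be a semi-simple finite dimensional Lie algebra over $\C$, with Weyl group $W$, length function $l$, longest element $w_0$ and Bruhat order $\leq$. We write $\Delta(\nu)$, $\nabla(\nu)$ and $L(\nu)$ for the Verma, dual Verma and simple modules with highest weight $\nu$. All extensions are taken in $\cO$.

Fix an integral weight $\lambda$ with $\langle\lambda+\rho,\alpha\rangle\geq0$ for all positive roots $\alpha$, where $\rho$ is the half-sum of the positive roots. Its stabilizer for the action $z\cdot\lambda=z(\lambda+\rho)-\rho$ is a parabolic subgroup $W_\lambda$. The set $\Wl$ of longest representatives of the cosets in $W/W_\lambda$ indexes the simple modules in the block $\cO_\lambda$. The following facts can be found in \cite[Chapters~3--8]{Hu}; for the last one see also \cite[Lemma~5.13]{Sc}.

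\begin{enumerate}[(O1)]
\item A non-zero homomorphism between two Verma modules is injective and unique up to a scalar. For $y,z\in W$, the module $\Delta(z\cdot0)$ embeds into $\Delta(y\cdot0)$ if and only if $y\leq z$, if and only if $[\Delta(y\cdot0):L(z\cdot0)]\neq0$.
\item The translation functor $T\colon\cO_0\to\cO_\lambda$ is exact and sends $\Delta(z\cdot0)$ to $\Delta(z\cdot\lambda)$. It sends $L(z\cdot0)$ to $L(z\cdot\lambda)$ if $z\in\Wl$, and to zero otherwise.
\item The space $\Ext^i(\Delta(\nu),\nabla(\xi))$ is one-dimensional if $i=0$ and $\nu=\xi$, and is zero otherwise.
\item For $M\in\cO$, the $\nu$-weight space of $H^i(\mathfrak{n}^+,M)$ is isomorphic to $\Ext^i(\Delta(\nu),M)$.
\end{enumerate}

We view each $\Delta(z\cdot0)$ as a submodule of $\Delta(0)$ and put $\Delta_z:=T\Delta(z\cdot0)$. Then $\Delta_z$ is the unique submodule of $\Delta_e\cong\Delta(\lambda)$ isomorphic to $\Delta(z\cdot\lambda)$. In particular, $\Delta_y=\Delta_z$ if and only if $yW_\lambda=zW_\lambda$. For $x\in\Wl$, put $L_x:=L(x\cdot\lambda)$ and $\nabla_x:=\nabla(x\cdot\lambda)$. By (O2), we have $[\Delta_z:L_x]=[\Delta(z\cdot0):L(x\cdot0)]$. Hence (O1) gives, for $z\in W$ and $x\in\Wl$,
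\begin{equation}\label{eq:order}
z\leq x\iff\Delta_x\subseteq\Delta_z\iff[\Delta_z:L_x]\neq0.
\end{equation}
In particular, every composition factor $L_y$ of $\rad\Delta_x$ has $y>x$.

\section{Combinatorics of the Weyl group}\label{s3}

\subsection{Acyclic subsets}\label{s3.1}

We write $y\to z$ if $y<z$ and $l(z)=l(y)+1$. The lifting property \cite[Proposition~2.2.7]{BB} says that, if $s$ is a simple reflection such that $y<sy$ and $z<sz$, then
\begin{equation}\label{eq:lift}
y\leq z\iff y\leq sz\iff sy\leq sz.
\end{equation}
The same holds for multiplication on the right.

For $A\subseteq W$, let $V(A)$ be the vector space with basis $A$. By a \emph{differential on $A$} we mean a linear operator $\partial$ on $V(A)$ such that $\partial^2=0$ and, for $y,z\in A$, the coefficient of $y$ in $\partial z$ is non-zero if and only if $y\to z$. We call $A$ \emph{acyclic} if $\Ker\partial=\Img\partial$ for every differential $\partial$ on $A$. This property depends only on the directed graph $(A,\to)$, and the empty set has it.

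\begin{lemma}\label{lem:stable}
If $sA=A$ for some simple reflection $s$, then $A$ is acyclic.
\end{lemma}

\begin{proof}
Put $A^+=\{z\in A:sz<z\}$, so that $A$ is the disjoint union of $A^+$ and $sA^+$. If $z\in A^+$, $y\in sA^+$ and $y\to z$, then $y\leq sz$ by \eqref{eq:lift}, and so $y=sz$ by comparing lengths. Thus, modulo $V(A^+)$, a differential $\partial$ sends each $z\in A^+$ to a non-zero multiple of $sz$. Its rank is therefore at least $|A|/2$. Since $\Img\partial\subseteq\Ker\partial$, the two spaces coincide.
\end{proof}

\subsection{Upper intervals and cosets}\label{s3.2}

For $w\in W$ and a coset $c\in W/W_\lambda$, put $A(w,c):=[w,w_0]\cap c$.

\begin{lemma}\label{lem:coset}
The set $A(w,c)$ is either a singleton or acyclic.
\end{lemma}

\begin{proof}
We use downward induction on $l(w)$, the case $w=w_0$ being clear. Choose a simple root $\alpha$ whose reflection $s$ satisfies $w<sw$. The number
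\[
n=\langle z(\lambda+\rho),\alpha\rangle=\langle\lambda+\rho,z^{-1}(\alpha)\rangle
\]
is the same for all $z\in c$. Recall that $z<sz$ if and only if the root $z^{-1}(\alpha)$ is positive.

If $n=0$, then $sc=c$. By \eqref{eq:lift}, the interval $[w,w_0]$ is also stable under $s$, and Lemma~\ref{lem:stable} applies.

If $n<0$, then $sz<z$ for all $z\in c$, and $A(w,c)=A(sw,c)$ by \eqref{eq:lift}. If $n>0$, then $z<sz$ for all $z\in c$, and \eqref{eq:lift} shows that $z\mapsto sz$ is an isomorphism of directed graphs from $A(w,c)$ to $A(sw,sc)$. In both cases the inductive assumption applies.
\end{proof}

\subsection{The M\"obius function}\label{s3.3}

From now on we fix $w\in\Wl$. Let $\mu^\lambda$ be the M\"obius function of the poset $\Wl$. For $x\in\Wl$ with $x\geq w$, Deodhar's formula reads
\begin{equation}\label{eq:mobius}
\mu^\lambda(w,x)=
\begin{cases}(-1)^{l(x)-l(w)},&\text{if }[w,x]\subseteq\Wl;\\0,&\text{otherwise,}\end{cases}
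\end{equation}
where the interval is taken in $W$. See \cite{De} or \cite[Section~2.7]{BB}, where it is stated for shortest representatives; left multiplication by $w_0$ gives our version. The support of $\mu^\lambda(w,-)$ is thus
\[
X_w:=\{x\in W: w\leq x\text{ and }[w,x]\subseteq\Wl\}.
\]
We write $X_w^i$ for the set of all $x\in X_w$ of length $l(w)+i$. Formula \eqref{eq:mobius} is needed only to match this notation with that of \cite{MM}, and it is recovered in Remark~\ref{rem:mobius}. The second claim below is \cite[Lemma~8]{MM}.

\begin{lemma}\label{lem:X}
Let $x\in W$ be such that $x\geq w$.
\begin{enumerate}[$($a$)$]
\item\label{X.1} If $x\in X_w$, then $[w,x]\subseteq X_w$.
\item\label{X.2} We have $x\in X_w$ if and only if $A(w,xW_\lambda)=\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{X.1} is immediate from the definition. The longest element of a coset is its maximum. Hence either condition in claim~\eqref{X.2} forces $x\in\Wl$, and then $A(w,xW_\lambda)\subseteq[w,x]$. If $[w,x]\subseteq\Wl$, it follows that $A(w,xW_\lambda)=\{x\}$. Otherwise, there are $z\in[w,x]$ and a simple reflection $r\in W_\lambda$ with $z<zr$. As $xr<x$, the lifting property gives $w\leq z\leq xr$, so $xr\in A(w,xW_\lambda)$.
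\end{proof}

\section{Singular BGG complexes}\label{s4}

\subsection{The two complexes}\label{s4.1}

By \cite[Lemmas~10.3 and~10.4]{BGG}, one can attach signs $\varepsilon(y,z)=\pm1$ to the arrows $y\to z$ in $W$ so that, for all $x,z\in W$,
\begin{equation}\label{eq:signs}
\sum_{y\colon x\to y\to z}\varepsilon(x,y)\varepsilon(y,z)=0.
\end{equation}
The \emph{regular BGG complex} $R$ of $L(w\cdot0)$ has $L(w\cdot0)$ in degree $-1$ and one summand $\Delta(z\cdot0)$ in degree $l(z)-l(w)$, for each $z\geq w$. Its differential consists of the projection $\Delta(w\cdot0)\to L(w\cdot0)$ and of the inclusions $\Delta(z\cdot0)\subseteq\Delta(y\cdot0)$ multiplied by $\varepsilon(y,z)$, for $y\to z$. It squares to zero by \eqref{eq:signs}; compare \cite[Subsection~4.2]{BH}.

A \emph{singular BGG complex} of $L_w$ is a complex
\[
\dots\xrightarrow{\,d_2\,}C_1\xrightarrow{\,d_1\,}C_0\xrightarrow{\,d_0\,}L_w\to0,
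\qquad C_i=\bigoplus_{x\in X_w^i}\Delta_x,
\]
in which $d_0$ is surjective and, for $x\in X_w^i$ and $y\in X_w^{i-1}$, the component $\Delta_x\to\Delta_y$ of $d_i$ is a monomorphism whenever $y\to x$. The other components vanish by \eqref{eq:order}.

\subsection{A subcomplex of the translated complex}\label{s4.2}

\begin{theorem}\label{thm:complex}
Let $\lambda$ be dominant and integral, and let $w\in\Wl$.
\begin{enumerate}[$($a$)$]
\item\label{complex.1} The summands of $TR$ indexed by $X_w$, together with $L_w$, form a subcomplex $C$. It is a singular BGG complex of $L_w$.
\item\label{complex.2} The inclusion $C\subseteq TR$ induces isomorphisms $H_i(C)\cong TH_i(R)$ for all $i$. In particular, if $R$ is exact, then so is $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complex $TR$ consists of $L_w$ and of one summand $\Delta_z$ for each $z\geq w$. In positive degrees, the components of its differential are the inclusions $\Delta_z\subseteq\Delta_y$ multiplied by $\varepsilon(y,z)$, for $y\to z$. So claim~\eqref{complex.1} follows from Lemma~\ref{lem:X}\eqref{X.1}.

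As $T$ is exact, claim~\eqref{complex.2} amounts to exactness of $TR/C$. Let $A_1,\dots,A_m$ be those sets $A(w,c)$ which have more than one element. By Lemma~\ref{lem:X}\eqref{X.2}, their union indexes the summands of $TR/C$. Let $M_k$ be the common value of $\Delta_z$ for $z\in A_k$. These submodules of $\Delta_e$ are distinct, and we number them so that $M_k\subseteq M_j$ implies $j\leq k$. The summands indexed by $A_1\cup\dots\cup A_k$ then form a subcomplex of $TR/C$. The $k$-th subquotient of this filtration is $M_k\otimes V(A_k)$ with the map $1\otimes\partial$, where $\partial$ is a differential on $A_k$. It is exact by Lemma~\ref{lem:coset}. Hence $TR/C$ is exact.
\end{proof}

\section{Exactness and KLV polynomials}\label{s5}

\subsection{Extensions to dual Verma modules}\label{s5.1}

In the notation of \cite{Ir,MM}, the singular KLV polynomial attached to $w,x\in\Wl$ is, by definition,
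\begin{equation}\label{eq:KLV}
P^{w_0\cdot\lambda}_{xw_0,ww_0}(q)=\sum_{i\geq0}\dim\Ext^i(\Delta_x,L_w)\,q^{(l(x)-l(w)-i)/2}.
\end{equation}
It can be computed as an alternating sum of ordinary Kazhdan-Lusztig polynomials, see \cite{So,Ir}, but we will not need this. The simple preserving duality on $\cO$ gives
\[
\Ext^i(\Delta_x,L_w)\cong\Ext^i(L_w,\nabla_x),
\]
and we use the two sides interchangeably. The next lemma is standard.

\begin{lemma}\label{lem:nabla}
Let $x\in\Wl$.
\begin{enumerate}[$($a$)$]
\item\label{nabla.1} If $y\in\Wl$ and $\Ext^i(L_y,\nabla_x)\neq0$, then $y\leq x$, and $y<x$ if $i>0$.
\item\label{nabla.2} If $M\in\cO_\lambda$ has no composition factor $L_y$ with $y<x$, then the dimension of $\Hom(M,\nabla_x)$ equals $[M:L_x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, we have $y=x$, since $\nabla_x$ has socle $L_x$. For $i>0$, by (O3), the space $\Ext^i(L_y,\nabla_x)$ is a quotient of $\Ext^{i-1}(\rad\Delta_y,\nabla_x)$. So $\Ext^{i-1}(L_z,\nabla_x)\neq0$ for some $z>y$, and claim~\eqref{nabla.1} follows by induction on $i$.

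In claim~\eqref{nabla.2}, it follows that $\Ext^1(-,\nabla_x)$ vanishes on all subquotients of $M$. Therefore $\dim\Hom(-,\nabla_x)$ is additive along a composition series of $M$.
\end{proof}

\subsection{The criterion}\label{s5.2}

\begin{theorem}\label{thm:exact}
Let $w\in\Wl$, and let $C$ be any singular BGG complex of $L_w$. The following conditions are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{exact.1} The complex $C$ is exact.
\item\label{exact.2} For each $i\geq0$, the $\mathfrak{h}$-module $H^i(\mathfrak{n}^+,L_w)$ is the direct sum of the one-dimensional modules $\C_{x\cdot\lambda}$, taken over $x\in X_w^i$.
\item\label{exact.3} For each $i\geq0$ and $x\in\Wl$, the space $\Ext^i(\Delta_x,L_w)$ is one-dimensional if $x\in X_w^i$, and is zero otherwise.
\item\label{exact.4} The equality $P^{w_0\cdot\lambda}_{xw_0,ww_0}(q)=|\mu^\lambda(w,x)|$ holds for each $x\in\Wl$ with $x\geq w$.
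\end{enumerate}
\end{theorem}

\begin{proof}
Conditions \eqref{exact.2} and \eqref{exact.3} are equivalent by (O4), as there are no extensions between different blocks. For $x\not\geq w$, condition~\eqref{exact.3} holds automatically by Lemma~\ref{lem:nabla}\eqref{nabla.1}. For $x\geq w$, comparing coefficients in \eqref{eq:KLV} turns it into condition~\eqref{exact.4}.

Suppose that \eqref{exact.1} holds. By (O3), the spaces $\Ext^i(L_w,\nabla_x)$ are the cohomology of the complex formed by the spaces $\Hom(C_i,\nabla_x)$, $i\geq0$. The latter space is one-dimensional if $x\in X_w^i$, and is zero otherwise. Since $x$ lies in at most one $X_w^i$, we obtain \eqref{exact.3}.

Now suppose that \eqref{exact.3} holds. For $x\in\Wl$, call $l(x)-l(w)$ the \emph{level} of $x$, and also of $\Delta_x$ and of $L_x$. Observe that
\begin{equation}\label{eq:image}
[\Img d_j:L_x]\geq1\qquad\text{for all }j\geq0\text{ and }x\in X_w^j.
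\end{equation}
This is clear for $j=0$. For $j>0$, there is $y\geq w$ with $y\to x$, and $y\in X_w^{j-1}$ by Lemma~\ref{lem:X}\eqref{X.1}. So $d_j(\Delta_x)$ is a non-zero quotient of $\Delta_x$, which proves \eqref{eq:image}.

Put $K_0=L_w$ and $K_{j+1}=\Ker d_j$. Assume that $C$ is not exact, and take the least $i$ with $\Img d_i\neq K_i$. Then $i\geq1$. The only composition factors of $C_{i-1}$ of level less than $i$ are the $L_y$ with $y\in X_w^{i-1}$, and each occurs once. By \eqref{eq:image}, none of them occurs in $K_i$. Thus all composition factors of $K_i$ have level at least $i$.

Let $L_x$ be a simple quotient of $K_i/\Img d_i$. For $j<i$, the sequence
\[
0\to K_{j+1}\to C_j\to K_j\to0
\]
is exact. Since $x$ has level at least $i$, the spaces $\Ext^k(C_j,\nabla_x)$ vanish for all $k\geq0$ by (O3). Consequently,
\begin{equation}\label{eq:shift}
\Hom(K_i,\nabla_x)\cong\Ext^1(K_{i-1},\nabla_x)\cong\dots\cong\Ext^i(L_w,\nabla_x).
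\end{equation}
The left hand side contains the non-zero map $K_i\twoheadrightarrow L_x\hookrightarrow\nabla_x$. By \eqref{exact.3}, it is one-dimensional and $x\in X_w^i$. In particular, $x$ has level exactly $i$, so Lemma~\ref{lem:nabla}\eqref{nabla.2} applies to $K_i$ and gives $[K_i:L_x]=1$. But $L_x$ occurs in $K_i/\Img d_i$ by its choice, and in $\Img d_i$ by \eqref{eq:image}. This contradiction proves \eqref{exact.1}.
\end{proof}

In particular, exactness does not depend on the choice of monomorphisms. Taking $\lambda=0$, the same is true for the regular complex. This completes the proof of \cite[Theorems~16 and~20]{MM}.

\section{Arbitrary resolutions by Verma modules}\label{s6}

\subsection{Bruhat intervals}\label{s6.1}

For $u,v\in W$, equip $V([u,v])$ with the differential whose coefficients are the signs $\varepsilon(y,z)$. The following lemma is known, and is a consequence of the shellability of Bruhat intervals \cite{BW}; compare also \cite{MT}. We give a direct proof, modelled on the computation of the M\"obius function of $W$ in \cite{Ve,De}.

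\begin{lemma}\label{lem:interval}
If $u\neq v$, then the complex $V([u,v])$ is exact.
\end{lemma}

\begin{proof}
We use downward induction on $l(u)$. If $u=w_0$, the interval is empty. Otherwise, choose a simple reflection $s$ with $u<su$. If $sv<v$, then $[u,v]$ is stable under $s$ by \eqref{eq:lift}, and Lemma~\ref{lem:stable} applies.

If $v<sv$, the same argument shows that $V([u,sv])$ is exact. By \eqref{eq:lift}, an element $z\leq sv$ with $z\not\leq v$ satisfies $sz<z$, and so $z\geq u$ if and only if $z\geq su$. Hence
\[
V([u,sv])/V([u,v])\cong V([su,sv])/V([su,v])
\]
as complexes. The right hand side is exact by induction, because $su\neq sv$ and $su\neq v$. Therefore $V([u,v])$ is exact.
\end{proof}

\begin{remark}\label{rem:mobius}
{\rm Let $x\in\Wl$ with $x\geq w$. By \eqref{eq:order}, the interval $[w,x]$ is a union of sets $A(w,c)$. Those with more than one element have Euler characteristic zero, as seen in the proof of Theorem~\ref{thm:complex}. Lemmas~\ref{lem:X} and~\ref{lem:interval} then give
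\[
\sum_{y\in X_w\cap[w,x]}(-1)^{l(y)-l(w)}=\delta_{w,x}.
\]
This is the recursion defining $\mu^\lambda(w,-)$, so \eqref{eq:mobius} follows.}
\end{remark}

\subsection{Two further criteria}\label{s6.2}

\begin{theorem}\label{thm:any}
For $w\in\Wl$, the conditions of Theorem~\ref{thm:exact} are equivalent to each of the following:
\begin{enumerate}
\item[$(\mathrm{e})$] For all $x\in\Wl$, we have $\Ext^i(\Delta_x,L_w)=0$ unless $i=l(x)-l(w)$.
\item[$(\mathrm{f})$] The module $L_w$ has a resolution by finite direct sums of Verma modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, \eqref{exact.3} implies (e). That (e) implies (f) is a special case of \cite[Subsection~2.2]{Dh}, and can be seen directly as follows. Start with $K_0=L_w$. Suppose that we have exact sequences $0\to K_{j+1}\to D_j\to K_j\to0$ for $j<i$, where $D_j$ is a sum of Verma modules of level $j$, and that all composition factors of $K_i$ have level at least $i$. The dimension shift \eqref{eq:shift} and (e) show that every simple quotient $L_x$ of $K_i$ has level $i$. By BGG reciprocity, the kernel of the projective cover of such a $\Delta_x$ is filtered by modules $\Delta_y$ with $y<x$, so it has no non-zero map to $K_i$. Hence the projective cover of $K_i$ factors through a sum $D_i$ of Verma modules of level $i$. The kernel $K_{i+1}$ of $D_i\to K_i$ lies in $\rad D_i$, so the construction continues.

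Now assume (f), and let $D$ be such a resolution, with $L_w$ in degree $-1$. After projecting to $\cO_\lambda$, we may assume that each Verma summand is one of the submodules $\Delta_y$ of $\Delta_e$. We claim that $\Hom(\Delta_x,TR)$ and $\Hom(\Delta_x,D)$ are exact for all $x\in\Wl$.

By (O1) and \eqref{eq:order}, the first complex is $V([w,x])$ if $x\neq w$, and is an isomorphism $\C\to\C$ if $x=w$. So Lemma~\ref{lem:interval} applies. The second complex is exact in degree $-1$, because some summand $\Delta_w$ of $D_0$ maps onto $L_w$. Let $i\geq0$, and let $f\colon\Delta_x\to D_i$ satisfy $df=0$. If $p\colon P\to\Delta_x$ is a projective cover, then $fp=dh$ for some $h\colon P\to D_{i+1}$. By (O1), the maps $d\colon D_{i+1}\to D_i$ and $f$ are given by scalars $d_{jk}$ and $f_j$, which multiply inclusions. Regarding $p$ and the components $h_k$ of $h$ as elements of $\Hom(P,\Delta_e)$, we get
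\[
\sum_kd_{jk}h_k=f_jp\qquad\text{for all }j.
\]
Choose a linear functional $\varphi$ on $\Hom(P,\Delta_e)$ with $\varphi(p)=1$. If $\varphi(h_k)\neq0$, then $L_x$ occurs in the $k$-th summand of $D_{i+1}$, and this summand contains $\Delta_x$ by \eqref{eq:order}. So the scalars $\varphi(h_k)$ define a map $g\colon\Delta_x\to D_{i+1}$, and $dg=f$. The claim is proved.

In non-negative degrees, both $D$ and $TR$ consist of sums of modules $\Delta_x$. By the claim, the usual comparison argument for projective resolutions extends the identity of $L_w$ to a homotopy equivalence between them. Thus $TR$ is exact, and Theorem~\ref{thm:complex} provides an exact singular BGG complex of $L_w$.
\end{proof}

A Kostant module in the sense of \cite[Subsection~6.4]{MM} satisfies (e), by (O4). Conversely, a module satisfying \eqref{exact.2} is Kostant, since $X_w$ is convex. So Theorem~\ref{thm:any} also contains \cite[Proposition~30]{MM}, which is proved there by Koszul duality.

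\end{document}
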